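\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bu}{{\bf u}}
\title{An extremal property of straight paths among diffusive random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Under uniform isotropic incidence, the average length of random-walk trajectories through a purely diffusing system is known to be fixed by geometry. Here this constraint is extended to the whole length distribution. The invariance is shown to be the first of a family of bounds that hold for any shape and any non-homogeneous anisotropic medium. In a disk or a ball, these bounds say that straight chords minimize the average of every convex function of the length, so that scattering can neither reduce the variance nor increase the absorption. They are also complete: every distribution that satisfies them and has the right average is approached by reciprocal media. No other convex body has this extremal property, and in a plane slab the average is the only constraint.
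\end{abstract}

Suppose that insects walk across a circle of radius $R$, entering it uniformly and isotropically, and that the length $L$ of each crossing is recorded. Blanco and Fournier \cite{BF03} showed that $\av{L}=\pi R/2$, however often and however sharply the insects turn. Suppose now that the ground inside the circle can be prepared at will, so that the turning rules depend on position and heading in any way that preserves equilibrium. The average cannot move. Which histograms of $L$ can be produced?

A first picture suggests that any histogram with the right average is possible. Straight chords have lengths between $0$ and $2R$. Well placed scatterers could steer grazing insects inwards and turn the others back early, until all crossings have nearly the same length. In a strip this can indeed be done.

A second picture points to an obstacle. At equilibrium the centre of the circle is occupied as densely as any other region, and a trajectory that visits it has a length of at least $2R$, which exceeds the average. Such trajectories can be kept short only by giving them the most nearly radial headings, and equilibrium provides these headings in limited supply.

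The second picture turns out to give the complete answer. At every radius, straight motion already gives the most nearly radial headings to the trajectories that go deepest. Scattering can therefore only broaden the distribution, and we shall see that it can broaden it in any desired way.

\section{Property}

Let $\Omega$ be a bounded domain in dimension $d\ge2$, either convex or with a piecewise smooth envelope $\Sigma$. The same letters denote the volume and the area. Particles enter uniformly over $\Sigma$ with the cosine law, and $L$ is the length travelled until first exit. The measure $d\bu$ on directions has total mass one. We write $y_+=\max(y,0)$ and $1/c=\int(\bu\cdot{\bf n})_+\,d\bu$ for a unit vector ${\bf n}$, so that $c=\pi$ for $d=2$ and $c=4$ for $d=3$.

A particle at $\bx$ with direction $\bu$ is scattered into $d\bu'$ with probability $k(\bx;\bu,\bu')\,d\bu'$ per unit length. A \emph{medium} is any kernel $k\ge0$ whose inverse mean free path $\sigma$ is bounded and which preserves isotropy:
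\[
\sigma(\bx,\bu)=\int k(\bx;\bu,\bu')\,d\bu'=\int k(\bx;\bu',\bu)\,d\bu' .
\]
This is the equilibrium assumption of \cite{BF03}. We call the medium \emph{reciprocal} if $k(\bx;\bu,\bu')=k(\bx;\bu',\bu)=k(\bx;-\bu,-\bu')$. The invariance property \cite{BD81,BF03} reads
\begin{equation}\label{mean}
\av{L}=c\,\frac{\Omega}{\Sigma}.
\end{equation}
It has been extended to residence times \cite{Benichou}, non-exponential flights \cite{MMZ}, arbitrary random curves \cite{Binzoni} and waves \cite{Pierrat}, and it has been observed with light \cite{Savo}. Higher moments depend on the medium. They have been related to trajectories started in the volume \cite{Mazzolo04} and evaluated in the diffusion limit \cite{BF06}, but the only medium-independent bounds that we know of are those given by Eq.~\ref{mean} and Jensen's inequality.

Our reference will be the length $\ell$ of a straight chord through a ball of radius $R$. If $\beta$ is the distance from the chord to the centre, then $(\beta/R)^{d-1}$ is uniform on $[0,1]$ and $\ell=2\sqrt{R^2-\beta^2}$. Hence $\av{\ell}=cR/d$ and
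\begin{equation}\label{G}
G(t)=\av{(\ell-t)_+}=\int_t^\infty\Big(1-\frac{y^2}{4R^2}\Big)_+^{(d-1)/2}dy .
\end{equation}
Convex functions $\Phi$ are taken to be continuously differentiable on $[0,\infty)$.

\medskip
\noindent{\bf Property 1.} \emph{The following statements hold for every medium and every $t\ge0$.}

\emph{(a) Any shape. Let $F$ be continuous on $\Omega\cup\Sigma$, with $0\le F\le t/2$ and $F=0$ on $\Sigma$. Assume that $F$ is locally Lipschitz outside the core $D=\{F=t/2\}$, whose volume is $|D|$. Then}
\begin{equation}\label{general}
\av{(L-t)_+}\ \ge\ \frac{c}{\Sigma}\left[\,|D|-\int_{\Omega\setminus D}d\bx\int\big(|\bu\cdot\nabla F|-1\big)_+\,d\bu\right].
\end{equation}

\emph{(b) Convex shapes. If $\Omega$ is convex and its largest inscribed ball has radius $R$, then}
\begin{equation}\label{stoploss}
\av{(L-t)_+}\ \ge\ G(t).
\end{equation}
\emph{Consequently, for every non-decreasing convex $\Phi$,}
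\begin{equation}\label{convex}
\av{\Phi(L)}\ \ge\ \av{\Phi(\ell)} .
\end{equation}
\emph{If $\Omega/\Sigma=R/d$, as for a ball, a cube or any simplex, Eq.~\ref{convex} holds for every convex $\Phi$.}

\emph{(c) Balls. If $\Omega$ is a ball and $\Phi$ is strictly convex, Eq.~\ref{convex} is an equality only for the transparent medium, $\sigma=0$ almost everywhere.}

\medskip
For $t=0$ the core is the whole domain, and the two sides of Eq.~\ref{general} are those of Eq.~\ref{mean}.

\medskip
\noindent{\bf Proof:}
The starting point is the known local form of Eq.~\ref{mean} (see \cite{Benichou,MMZ}). If $(\bx_s,\bu_s)$ is the state of the particle after a length $s$, then for any $g\ge0$
\begin{equation}\label{occ}
\av{\int_0^L g(\bx_s,\bu_s)\,ds}=\frac{c}{\Sigma}\int_\Omega d\bx\int g(\bx,\bu)\,d\bu .
\end{equation}
We recall the reason. The left side equals $(c/\Sigma)\iint gf$, where $f$ is the specific intensity created by a unit incident intensity. Summing over orders of scattering gives $f=\sum_{n\ge0}K^ne^{-\tau}$. Here $\tau(\bx,\bu)$ is the optical depth back to $\Sigma$, and the positive operator $K$ represents one scattering event followed by one free flight. Preservation of isotropy gives $K1=1-e^{-\tau}$. Since $\tau$ is bounded, $K$ is a strict contraction in the supremum norm, and $f=\sum_nK^n(1-K1)=1$.

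\emph{(a)} Define
\[
m(\bx,\bu)=1\quad\text{in }D,\qquad
m(\bx,\bu)=-\big(|\bu\cdot\nabla F|-1\big)_+\quad\text{outside }D .
\]
By Eq.~\ref{occ}, almost every trajectory spends zero length in the null set where $m$ is undefined. Each such trajectory satisfies
\begin{equation}\label{path}
\int_0^L m(\bx_s,\bu_s)\,ds\ \le\ (L-t)_+ .
\end{equation}
Indeed, if it misses the core, then $m\le0$ all along it. Otherwise, let $s_1$ and $s_2$ be its first and last passages in $D$. On $[s_1,s_2]$ we use $m\le1$. On $[0,s_1]$ and $[s_2,L]$ we use $m\le1-|dF(\bx_s)/ds|$. As $F$ varies by $t/2$ on each of these two pieces, the integral is at most $L-t$. Averaging Eq.~\ref{path}, with Eq.~\ref{occ} applied to $1$ and to $1-m$, gives Eq.~\ref{general}.\footnote{Averaging a trajectory-wise length inequality with a phase-volume identity is a standard device in billiards. Plakhov \cite{Plakhov}, for instance, applies it to the entry-to-exit distance.}

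\emph{(b)} It is enough to treat $0<t<2R$, since $G$ vanishes beyond $2R$ and both sides of Eq.~\ref{stoploss} are continuous. Let $\delta(\bx)$ be the distance to $\Sigma$, and choose
\[
r=R-\delta(\bx),\qquad b=\sqrt{R^2-t^2/4},\qquad F=\frac t2-\sqrt{(r^2-b^2)_+}\ .
\]
The core is $\{r\le b\}$. Since $|\nabla\delta|=1$ almost everywhere, the average of $m$ over directions is an integrable function $\bar m(r)$ that does not depend on the shape. It equals $1$ for $r\le b$ and is non-positive for $r>b$.

Take first the ball, where $r=|\bx|$. In terms of the impact parameter $\beta=\sqrt{r^2-(\bx\cdot\bu)^2}$, we have outside the core
\begin{equation}\label{beta}
|\bu\cdot\nabla F|=\sqrt{\frac{r^2-\beta^2}{r^2-b^2}}\ ,
\end{equation}
which exceeds $1$ exactly when $\beta<b$. Along a straight chord $\beta$ is constant. If $\beta>b$, both sides of Eq.~\ref{path} vanish. If $\beta<b$, the chord is longer than $t$ and every inequality used for Eq.~\ref{path} is an equality. So Eq.~\ref{general} is an equality for the transparent ball:
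\begin{equation}\label{Gm}
G(t)=c\int_0^R(r/R)^{d-1}\,\bar m(r)\,dr .
\end{equation}

For a general convex body, write the boundary area of the convex set $\Omega_r=\{\delta>R-r\}$ as $\Sigma\,(r/R)^{d-1}\rho(r)$, so that $\rho(R)=1$. Place the origin at the centre of an inscribed ball of radius $R$. Concavity of $\delta$ gives $\lambda\Omega_r\subset\Omega_{\lambda r}$ for $0<\lambda<1$. The area of convex sets increases with inclusion, so $\rho$ is non-increasing (a known fact about inner parallel bodies, see \cite{Larson}). Therefore $[\rho(r)-\rho(b)]\,\bar m(r)\ge0$ for all $r$. By the coarea formula and Eq.~\ref{Gm}, the right side of Eq.~\ref{general} is
\[
c\int_0^R\rho(r)\,(r/R)^{d-1}\,\bar m(r)\,dr\ \ge\ \rho(b)\,G(t)\ \ge\ G(t).
\]
This proves Eq.~\ref{stoploss}. Equation~\ref{convex} follows from
\begin{equation}\label{repr}
\Phi(y)=\Phi(0)+\Phi'(0)\,y+\int_0^\infty(y-t)_+\,d\Phi'(t),
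\end{equation}
where the sign of $\Phi'(0)$ is irrelevant if $\av{L}=\av{\ell}$, that is, if $\Omega/\Sigma=R/d$.

\emph{(c)} By Eq.~\ref{repr} and continuity, equality for a strictly convex $\Phi$ forces equality in Eq.~\ref{stoploss} for all $t$. Almost every trajectory then gives equality in Eq.~\ref{path} for all rational $b\in(0,R)$. If it misses the core, $m$ must vanish along it, so $\beta\ge b$ throughout by Eq.~\ref{beta}. If it meets the core, we need $|\bu\cdot\nabla F|\ge1$ on the two outer pieces and $r\le b$ between them, so $\beta\le b$ throughout. Thus $\beta$ never takes values on both sides of a rational number, and it is constant along the trajectory. A scattering event changes $\beta$ with probability one, so the average number of such events is zero. Equation~\ref{occ} with $g=\sigma$ then gives $\sigma=0$ almost everywhere. \hfill$\square$

\section{Converse properties}

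We now show that a ball imposes no further constraint. Two distributions are compared through the Wasserstein distance, which is the smallest value of $\av{|Y-Y'|}$ over pairs of random variables having these distributions. A distribution on $[0,\infty)$ is \emph{attainable} if it is a limit, for this distance, of trajectory-length distributions of media.

\medskip
\noindent{\bf Property 2.} \emph{In a ball of radius $R$, the distribution of a random length $Y$ is attainable if and only if}
\begin{equation}\label{iff}
\av{Y}=cR/d\qquad\text{and}\qquad\av{(Y-t)_+}\ge G(t)\quad\text{for }0<t<2R .
\end{equation}
\emph{In an infinite slab of thickness $e$, it is attainable if and only if $\av{Y}=ce/2$. In both cases, reciprocal media having the symmetry of the domain are sufficient.}

\medskip
\noindent{\bf Proof:}
The conditions are necessary by Eqs.~\ref{mean} and \ref{stoploss}, because $(y-t)_+$ is a Lipschitz function of $y$.

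For sufficiency, the invariance property allows us to work with lower bounds only. Suppose that a bounded function $Y'$ of the entry state has a distribution within $\alpha$ of that of $Y$, and that a sequence of media gives $L\ge Y'$ with probability tending to one. Since $\av{L}=\av{Y}$,
\begin{equation}\label{onesided}
\av{|L-Y'|}=\av{Y}-\av{Y'}+2\av{(Y'-L)_+}\le\alpha+o(1).
\end{equation}
It is thus enough to construct such $Y'$ and such media for arbitrarily small $\alpha$. We begin with the ball.

\emph{Channels.} Choose a small $\eta$ such that $R^2/\eta^2$ is an integer, and divide the impact parameters into bands $\beta_-\le\beta<\beta_+$ with $\beta_+^2-\beta_-^2=\eta^2$. Our media never move a particle from one band to another, so each band is treated separately and the kernels are added. For a given band, define the \emph{depth}
\[
z(r)=\sqrt{R^2-\beta_-^2}-\sqrt{r^2-\beta_-^2},\qquad\beta_+\le r\le R .
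\]
It runs from $0$ at the envelope to $A=\sqrt{R^2-\beta_-^2}-\eta$. The length element $r|dr|/\sqrt{r^2-\beta^2}$ is at least $|dz|$, so the length of a trajectory is at least the total variation of its depth.

Divide the band into $N$ \emph{channels} with equal increments of $\beta^{d-1}$. Let $\mu$ be the cosine between $\bu$ and the radial direction. For $r>\beta_+$, let $Z(r)$ be the integral of $|\mu|\,d\bu$ over the inward (or outward) directions of one channel. It equals the increment of $\beta^{d-1}$ divided by $c\,r^{d-1}$, and is the same for all channels. In particular, entering particles are shared equally between them.

\emph{Mirrors.} For two channels $i\ne j$, the \emph{mirror} $(i,j)$ is a spherical shell of thickness $\epsilon$, located in $\beta_+<r<R$. In this shell we set
\[
k(\bx;\bu,\bu')=\kappa\,|\mu|\,|\mu'|/Z(r)
\]
if one of $\bu,\bu'$ is in channel $i$, the other is in channel $j$, and $\mu\mu'<0$. Otherwise $k=0$. This kernel is bounded and reciprocal, and it does not affect the other channels. A particle of channel $i$ or $j$ reverses its radial motion at rate $\kappa$ per unit radial distance, and switches channel at each reversal. This is the conservative two-stream problem, whose transmission probability is $1/(1+\kappa\epsilon)$.

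We take $\kappa=\epsilon^{-2}$ and let $\epsilon\to0$. Each face of the mirror then sends channel $i$ back into $j$, and $j$ back into $i$, with probability tending to one. Any route involving finitely many ideal mirrors at distinct depths is therefore followed with probability tending to one, with a loss in depth variation that tends to zero.

\emph{Routing.} Let $a_1,\dots,a_N\ge0$ be equal in pairs, with average less than $A$. We claim that finitely many ideal mirrors can give the particle entering by channel $i$ a total depth variation greater than $2a_i$, for every $i$.

Call this particle \emph{short} if $a_i<A$, and \emph{long} otherwise. For each short pair, of common value $a$, choose depths $a<z_0<\dots<z_n<A$ with $n\ge0$, and allot each interval $(z_{j-1},z_j)$ to one long particle. The hypothesis on the average reads
\[
\sum_{\text{short pairs}}(A-a)\ >\ \frac12\sum_{\text{long }i}(a_i-A).
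\]
We can therefore arrange that each long particle $i$ receives intervals of total size greater than $(a_i-A)/2$, and that all chosen depths are distinct.

The mirrors are placed in order of increasing depth. The \emph{carrier} of a long particle at a given depth is the channel in which it first reaches that depth.
\begin{itemize}
\item At the depth $z_0$ of a short pair with channels $p$ and $q$, place the mirror $(p,q)$. Its outer face sends both particles out, with depth variation $2z_0>2a$. Below it, $p$ and $q$ form an \emph{idle pair}, joined by its inner face.
\item At the depth $z_j$ with $j\ge1$, let $\{h,q\}$ be the idle pair joined at $z_{j-1}$. Let $v$ be the carrier in which the particle allotted $(z_{j-1},z_j)$ arrives. Place the mirror $(q,v)$. This particle descends in $v$ to $z_j$, rises in $q$ to $z_{j-1}$, and descends again in $h$, passing $z_j$ freely. It has gained $2(z_j-z_{j-1})$ and its carrier is now $h$. The inner face of the new mirror joins the new idle pair $\{v,q\}$.
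\end{itemize}
At each depth, the carriers, the idle pairs and the short channels not yet closed are all distinct. Hence no other mirror interrupts these routes. Past the last mirror, a long particle reaches depth $A$, passes its closest approach to the centre and returns in the same channel. It then follows its sequence of mirrors in reverse. Its depth variation is $2A$ plus four times the total size of its intervals, which exceeds $2a_i$. The claim is proved.

\emph{Choice of the lengths.} We use Strassen's theorem \cite{Strassen}: if two integrable variables $\ell$ and $Y$ have the same average and $\av{(Y-t)_+}\ge\av{(\ell-t)_+}$ for all real $t$, they can be defined jointly so that the conditional average of $Y$ given $\ell$ is $\ell$. By Eq.~\ref{iff} this applies to the chord length, which determines $\beta$. Conditionally on a band, $Y$ thus has an average of at most $2(A+\eta)$.

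If $A>0$, approximate this conditional distribution within $\eta$ by $N$ equally likely values that are equal in pairs. If necessary, scale them down so that their average is just below $2A$, which moves the distribution by less than $4\eta$. Call the resulting values $2a_i$, set $Y'=2a_i$ for entry by channel $i$, and apply the routing above. In the outermost band, where $A=0$, set $Y'=0$ and use no mirror, at a cost of at most $2\eta$. Equation~\ref{onesided} now holds with $\alpha=5\eta$, which settles the ball.

\emph{The slab.} Here $\mu$ is the cosine with the normal, and mirrors are plane layers with the same kernel. Equation~\ref{occ} holds per unit area, since $\sigma\le\kappa|\mu|$ keeps $\tau$ bounded. Divide the values of $|\mu|$ into $N+2$ channels of equal flux. Set aside the two most grazing ones, $p$ and $q$, and put $Y'=0$ on them. Let $w_i$ be the minimum of $1/|\mu|$ on each of the other $N$ channels, and let $w$ be the average of the $w_i$. As $N\to\infty$, $w$ tends to the flux average of $1/|\mu|$, which is $c/2$. Define the depth as $w$ times the distance to the entry face, so that the mid-plane is at depth $A=we/2$. Since $2A\to\av{Y}$, for large even $N$ we can choose values $2a_i$, equal in pairs and with average below $2A$, that make $\alpha$ as small as desired.

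Four successive mirrors $(p,q)$, $(q,i)$, $(q,j)$, $(q,p)$ transmit channel $i$ into $j$, by the route $i,q,p,q,j$, and channel $j$ into $i$, by the route $j,q,i$. An arbitrarily thin stack of mirrors can therefore permute the $N$ channels cyclically. Place such stacks at regular spacing in one half of the slab, and let the word channel now mean a route through the stacks. Each route visits all $N$ original channels in every period of $N$ spacings. Its length between two depths is thus at least their difference, up to an error that vanishes with the spacing and the relative thickness of the stacks.

Apply the routing to these channels, with the stacks avoiding the finitely many routing depths. The routes have finitely many legs and the inequalities of the claim are strict, so they survive for small enough spacing. Finally, fill the other half of the slab with the reflected arrangement. A particle that crosses the mid-plane follows the reflection of its reversed route, and Eq.~\ref{onesided} applies again.\footnote{The zigzags used in this proof are the cup-and-cap relations of Brauer diagrams, see \cite{MM}.} \hfill$\square$

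\medskip
The second converse concerns the shape.

\medskip
\noindent{\bf Property 3.} \emph{Let $\Omega$ be a convex body other than a ball, and let $\Phi$ be strictly convex with at most polynomial growth. Then some reciprocal medium gives a smaller $\av{\Phi(L)}$ than straight trajectories through $\Omega$.}

\medskip
\noindent{\bf Proof:}
Let $a,\bar a,a',\bar a'$ be the distances from an interior point $\bx$ to $\Sigma$ along $\bu,-\bu,\bu',-\bu'$. By convexity they are continuous in $(\bx,\bu,\bu')$. Put $\Delta=(a-a')(\bar a-\bar a')$, and take $k=\epsilon$ where $\Delta>0$ and $k=0$ elsewhere. This medium is reciprocal.

A trajectory has $n$ or more scattering events with probability at most $(\epsilon\,{\rm diam}\,\Omega)^n$, and with $n$ events its length is at most $(n+1)\,{\rm diam}\,\Omega$. To first order in $\epsilon$, only single scattering therefore matters. It replaces a length $\bar a+a$ by $\bar a+a'$. After symmetrizing in $\bu$ and $\bu'$, the change in $\av{\Phi(L)}$ is
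\[
\frac{\epsilon c}{2\Sigma}\iiint_{\Delta>0}\big[\Phi(\bar a+a')+\Phi(\bar a'+a)-\Phi(\bar a+a)-\Phi(\bar a'+a')\big]\,d\bx\,d\bu\,d\bu'+O(\epsilon^2).
\]
Where $\Delta>0$, the first two arguments lie strictly between the last two and have the same sum, so the bracket is negative. The set $\{\Delta>0\}$ is open, and it remains to show that it is empty only for a ball.

Assume that $\Delta\le0$ everywhere. Take distinct points $\by_1,\by_2$ of $\Sigma$, with bisecting hyperplane $\Pi$. Let $\bar a_i(\bx)$ be the distance from $\bx$ to $\Sigma$ in the direction opposite to $\by_i$. Then
\[
\big(|\bx-\by_1|-|\bx-\by_2|\big)\big(\bar a_1(\bx)-\bar a_2(\bx)\big)\le0 .
\]
The first factor changes sign across $\Pi$, so $\bar a_1=\bar a_2$ on $\Pi\cap\Omega$. The chords drawn from $\by_1$ and $\by_2$ through any point of $\Pi\cap\Omega$ are thus reflections of each other. Every point of $\Omega$ on the side of $\by_2$ lies on such a chord from $\by_1$, and likewise with the indices exchanged. Hence $\Omega$ is symmetric about $\Pi$. Its centroid lies on $\Pi$ and is equidistant from $\by_1$ and $\by_2$. These points were arbitrary, so $\Omega$ is a ball. \hfill$\square$

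\section{Interest}

Blanco and Fournier \cite{BF03} pointed out that their property ties the statistics of short trajectories to those of long ones. For a disk or a ball, Eq.~\ref{iff} lists all the constraints of this kind that are independent of the medium. In three dimensions, given the average, they can be written in terms of short trajectories alone:
\[
\av{(t-L)_+}\ \ge\ \frac{t^3}{12R^2},\qquad 0<t<2R .
\]
Property 1 also bounds every moment. In any three-dimensional convex body, $\av{L^n}\ge2(2R)^n/(n+2)$ for $n\ge1$. Whenever $\Omega/\Sigma=R/d$,
\begin{equation}\label{var}
\frac{{\rm Var}\,L}{\av{L}^2}\ \ge\ \frac{32}{3\pi^2}-1\quad(d=2),\qquad
\frac{{\rm Var}\,L}{\av{L}^2}\ \ge\ \frac18\quad(d=3),
\end{equation}
with equality for the transparent disk and ball.

A second reading concerns particles born uniformly and isotropically inside the system. By Eq.~\ref{occ} and the Markov property, such a particle travels more than $t$ before exit with probability $\av{(L-t)_+}/\av{L}$. Straight flight therefore empties a ball at least as fast as any medium does, at all times. For a homogeneous medium in a disk, this particular consequence can also be drawn from the Kneser--Poulsen theorem of Bezdek and Connelly \cite{BC}, because bending a path brings its vertices closer together. That argument needs translation invariance, which is not assumed here.

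In radiative transfer, a body with uniform absorption coefficient $\mu_a$ and no refractive-index mismatch absorbs a fraction $\mathcal A=1-\av{\exp(-\mu_aL)}$ of diffuse light. The invariance property fixes $\mathcal A$ only for weak absorption. Beyond this regime, the standard limit is $\mathcal A\le1-\exp(-\mu_a\av{L})$ \cite{Minano,Collin}. Reaching it requires all paths to have the same length, as in the planar scheme imagined by Rau, Paetzold and Kirchartz \cite{Rau}. Property 2 shows that volume scattering can approach this limit in a slab. In a sphere or a cube it cannot, since Eq.~\ref{convex} gives
\begin{equation}\label{abs}
\mathcal A\ \le\ 1-\frac{2}{\xi^2}\big[1-(1+\xi)\exp(-\xi)\big],\qquad\xi=2\mu_aR .
\end{equation}
For strong absorption the escaping fraction is thus at least of order $\xi^{-2}$, whereas the standard limit allows it to be exponentially small.

The right side of Eq.~\ref{abs} is the classical absorptance of a non-scattering sphere. Tommasi \emph{et al.} \cite{Tommasi} found by simulation that homogeneous scattering lowers the absorption of a sphere, while it can slightly raise that of a slab. Property 1 proves that a scattering sphere absorbs less than a non-scattering one, for every arrangement of scatterers and every $\mu_a>0$. Property 3 shows that this is true of no other convex body.

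Two limits of these results should be stated. The media of Property 2 are strongly selective in direction, so a restricted class, such as isotropic scattering, may obey further constraints. Also, Eq.~\ref{general} holds for all shapes, but we have determined the attainable distributions only for balls and slabs.

Returning to the insects, the proofs of Eqs.~\ref{general}--\ref{convex} use nothing about the motion except Eq.~\ref{occ}. They therefore cover curved paths and walks with memory, provided that the crossings sample positions and headings uniformly. For a circle, Eq.~\ref{var} requires the standard deviation of $L$ to exceed $28\%$ of its average. A significantly narrower histogram would rule out uniform sampling, even if the measured average agreed with Eq.~\ref{mean}.

\end{document}
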